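\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ptf}{(-\pt_{xx})^{\frac12}}

\begin{document}

\title[Exponential relaxation in the PN model]{A short proof of exponential relaxation for the Peierls--Nabarro dislocation model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao and Liu proved that a solution of the dynamic Peierls--Nabarro model which starts between two shifts of the steady profile converges exponentially to a single shift. We give an elementary proof of their theorem. Because the slope of the profile is twice the Poisson kernel, each unit of time reduces the distance between the two shifts by an explicit factor. The resulting error bound, $Ce^{-t/54}/(1+x^2)$, is stronger than the original one.
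\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Problem.}
In the Peierls--Nabarro (PN) model \cite{Peierls, Nabarro}, the core of a dislocation is shaped by a nonlocal elastic force and a periodic misfit force, both acting on the displacement $u$ along the slip plane. For the misfit potential $F(u)=\frac{1}{\pi^2}(1+\cos \pi u)$, the relaxation of the core is governed by
\begin{equation}\label{eq}
\pt_t u+\ptf u+f(u)=0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $x\in\R$, $t>0$ and
\[
f(u):=F'(u)=-\frac1\pi\sin\pi u,\qquad
\ptf u(x):=\frac1\pi\,\mathrm{PV}\int_\R\frac{u(x)-u(y)}{|x-y|^2}\ud y .
\]
A dislocation at rest at the point $z$ is described by the steady profile
\[
\phi_z(x):=\phi(x-z),\qquad \phi(x):=\frac2\pi\arctan x .
\]
The problem is to show that the flow selects one of these profiles, at an exponential rate, when
\begin{equation}\label{trap}
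\phi_b\le u_0\le \phi_a\quad\text{for some constants } a\le b.
\end{equation}

All function spaces are over $\R$, and $\|\cdot\|$ is the $L^2$ norm. By a global solution we mean a function $u=\phi+v$ with
\[
v\in C([0,\infty);L^2)\cap C^1((0,\infty);L^2)\cap C((0,\infty);H^1)
\]
which satisfies \eqref{eq} in $L^2$.

\subsection*{Main Results and Related References.}
We prove the following theorem.

\begin{thm}\label{main}
If $u_0-\phi\in L^2$, and in particular if $u_0-\phi\in H^{\frac12}$, then \eqref{eq} has exactly one global solution $u$, and $u$ is smooth for $t>0$. If \eqref{trap} holds as well, then there are $x_0\in[a,b]$ and $C=C(a,b)$ such that, with $\mu=\frac1{54}$,
\begin{equation}\label{decay}
|u(x,t)-\phi(x-x_0)|\le \frac{Ce^{-\mu t}}{1+x^2}\le 2C\min\Big\{\frac1{1+|x|},\,e^{-\mu t}\Big\},\qquad x\in\R,\ t>0.
\end{equation}
\end{thm}

This contains the main theorem of Gao and Liu \cite[Theorem 1.1]{GL}, which gives the bound by the minimum, with unspecified constants, for data of finite perturbed energy satisfying $u_0-\phi\in H^{\frac12}$ and \eqref{trap}. They first obtain uniform convergence from energy dissipation, compactness, a classification of steady states and barriers of the type introduced by Fife and McLeod \cite{FM}. The rate then comes from a spectral gap for the linearized operator and a time-dependent shift. For a related model with diffusion in the bulk, uniform convergence is proved in \cite{GR}.

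The closest earlier method is the squeezing technique of Chen \cite{Chen}, which also avoids spectral analysis. It was extended in \cite{AK} to Riesz--Feller operators of order in $(1,2]$; see also \cite{MNW} for the Allen--Cahn equation with a fractional Laplacian. The idea of shrinking the distance between two shifts at each time step is taken from \cite{Chen}. The way we shrink it is Doeblin's classical argument for Markov chains: a kernel bounded below by a product of a function of $x$ and a function of $y$ reduces oscillation. We refer to \cite{Birkhoff, Hopf} for the corresponding principle for positive operators, and to \cite{DS} for Harnack bounds obtained directly from the Poisson kernel.

\subsection*{Difficulties and Methods.}
In a squeezing argument the difficulty lies at far field. Positivity of the diffusion kernel lifts $u$ above $\phi_b$, but to replace $b$ by a smaller number one needs a gap of size at least a multiple of $\phi'$ on the whole line. The usual argument obtains a gap on a bounded interval only. It therefore admits an additive error, which must be removed by moving sub- and supersolutions and tracked along with the shifts.

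For \eqref{eq} no such error is needed. The diffusion kernel at time one is exactly $\frac12\phi'$, so the gap has the right shape everywhere, and the mean value theorem converts it into a shift. Adding the gains at the two barriers makes $u_0$ cancel. Thus we compare $u$ only with the steady profiles themselves, and we use no energy, compactness or linearization.

\subsection*{Outlines}
Section \ref{sec2} puts \eqref{eq} in integral form and reads off a quantitative comparison principle. Section \ref{sec3} contains the contraction of the shifts and the proof of Theorem \ref{main}. The routine proof of existence, uniqueness and smoothness is in Appendix \ref{app}.

\section{Dynamic solution and comparison principle}\label{sec2}

\subsection{Poisson kernel and steady profile}
The semigroup generated by $-\ptf$ is convolution with the Poisson kernel $P_t(x):=\frac1\pi\frac{t}{t^2+x^2}$. Write $P:=P_1$. Since $P_t*\operatorname{sgn}=\phi(\cdot/t)$ and $P_t*P_1=P_{1+t}$, we have
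\begin{equation}\label{Pphi}
\phi'=2P,\qquad (P_t*\phi)(x)=\phi\Big(\frac{x}{1+t}\Big).
\end{equation}
Differentiating the second identity at $t=0$ gives $\ptf\phi=x\phi'=\frac1\pi\sin\pi\phi=-f(\phi)$. As $\phi_z-\phi\in H^1$, each $\phi_z$ is a global solution in the sense above. Peetre's inequality $1+(x+y)^2\le 2(1+x^2)(1+y^2)$, together with $2\le\pi$, gives
\begin{equation}\label{PP}
P(x+y)\ge P(x)P(y),\qquad x,y\in\R .
\end{equation}

\subsection{Global classical solution}
As in \cite{GL}, we write the equation for $v=u-\phi$ in the form
\begin{equation}\label{veq}
\pt_t v+Av=G(v),\qquad A:=\ptf+I,\qquad G(v):=v+f(\phi)-f(\phi+v),
\end{equation}
with initial data $v_0=u_0-\phi$. Both $e^{-At}w=e^{-t}P_t*w$ and $G$ preserve order, the latter because
\begin{equation}\label{mono}
0\le \pt_vG=1+\cos\pi(\phi+v)\le 2 .
\end{equation}

\begin{thm}\label{wp}
For each $v_0\in L^2$, problem \eqref{eq} has exactly one global solution $u=\phi+v$. Moreover,
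\begin{enumerate}[(i)]
\item $v$ satisfies
\begin{equation}\label{mild}
v(t)=e^{-At}v_0+\int_0^te^{-A(t-\tau)}G(v(\tau))\ud\tau,
\end{equation}
and the Picard iterates for \eqref{mild}, started from $0$, converge to $v$ in $C([0,T];L^2)$ for all $T$;
\item $v\in C^\infty((0,\infty);H^s)$ for all $s\ge0$, so $u$ is smooth for $t>0$;
\item if $v_0\in H^{\frac12}$, then $v\in C([0,\infty);H^{\frac12})$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app}.

\subsection{Comparison principle}
The integral form shows that ordered solutions stay ordered, and it also bounds the gap between them from below.

\begin{lem}[Quantitative comparison]\label{comp}
If $u,\tilde u$ are global solutions with $u_0\le\tilde u_0$, then
\[
\tilde u(\cdot,t)-u(\cdot,t)\ge e^{-t}P_t*(\tilde u_0-u_0)\ge0,\qquad t>0.
\]
\end{lem}

\begin{proof}
Since $e^{-At}$ and $G$ preserve order, the Picard iterates for $v=u-\phi$ and $\tilde v=\tilde u-\phi$ are ordered at every stage. Hence $v\le\tilde v$ and $G(v)\le G(\tilde v)$. Now subtract the two formulas \eqref{mild} and drop the nonnegative integral. The inequality holds at every $x$ because both sides are continuous.
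\end{proof}

\section{Exponential decay to steady profile}\label{sec3}

The whole long time behavior follows from one estimate over a unit time interval.

\begin{prop}[Contraction of the shifts]\label{contr}
Let $u$ be a global solution satisfying \eqref{trap}, and let $d:=b-a$. Then there is an interval $[a',b']\subset[a,b]$ such that
\[
\phi_{b'}\le u(\cdot,1)\le\phi_{a'}\quad\text{and}\quad b'-a'\le(1-\theta(d))\,d,\qquad\text{where }\ \theta(d):=\frac{P(d)^2}{2e}.
\]
\end{prop}

\begin{proof}
Step 1. We bound the kernel from below. For $z\in[a,b]$ and $x,y\in\R$, two applications of \eqref{PP} give
\[
P(x-y)\ge P(x-z)P(z-a)P(a-y)\ge\tfrac12\phi'(x-z)P(d)P(a-y).
\]
Therefore every nonnegative $w\in L^2$ satisfies
\begin{equation}\label{harnack}
(P*w)(x)\ge\tfrac12\phi'(x-z)\,P(d)\,(P*w)(a),\qquad x\in\R,\ z\in[a,b].
\end{equation}

Step 2. We move both barriers. By Lemma \ref{comp}, $\phi_b\le u(\cdot,1)\le\phi_a$. So for each $x$ there is a unique $h(x)\in[a,b]$ with
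\[
u(x,1)=\phi(x-h(x)).
\]
Set $a':=\inf h$ and $b':=\sup h$, so that $\phi_{b'}\le u(\cdot,1)\le\phi_{a'}$. Fix $x$. The mean value theorem and Lemma \ref{comp} give a point $z\in[a,b]$ with
\[
(b-h(x))\,\phi'(x-z)=u(x,1)-\phi_b(x)\ge e^{-1}\big(P*(u_0-\phi_b)\big)(x).
\]
Apply \eqref{harnack} with this same $z$, cancel $\phi'(x-z)>0$, and take the infimum over $x$. The result is
\begin{equation}\label{gain1}
b-b'\ge\frac{P(d)}{2e}\,\big(P*(u_0-\phi_b)\big)(a).
\end{equation}
The same argument, applied to $\phi_a(x)-u(x,1)=(h(x)-a)\,\phi'(x-\tilde z)$ with $\tilde z\in[a,b]$, gives
\begin{equation}\label{gain2}
a'-a\ge\frac{P(d)}{2e}\,\big(P*(\phi_a-u_0)\big)(a).
\end{equation}

Step 3. We add \eqref{gain1} and \eqref{gain2}. Then $u_0$ cancels, and by \eqref{Pphi},
\[
\big(P*(\phi_a-\phi_b)\big)(a)=\phi(d/2)=2\int_0^{d/2}P(y)\ud y\ge P(d)\,d .
\]
Hence $d-(b'-a')\ge\theta(d)\,d$.
\end{proof}

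It remains to iterate.

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is part of Theorem \ref{wp}. Assume \eqref{trap}. Applying Proposition \ref{contr} successively to the solutions $u(\cdot,n+\cdot)$, $n=0,1,2,\dots$, we obtain nested intervals $[a_n,b_n]$ of length $d_n$, starting from $[a_0,b_0]=[a,b]$, such that
\[
\phi_{b_n}\le u(\cdot,n)\le\phi_{a_n},\qquad d_{n+1}\le(1-\theta(d_n))\,d_n .
\]
Since $\theta$ is positive and decreasing on $[0,\infty)$, we have $d_n\le(1-\theta(d_0))^nd_0\to0$. So the intervals shrink to a point $x_0$. Moreover $\theta(0)=\frac1{2e\pi^2}>\frac1{54}=\mu$, so there is $N$, depending only on $d_0$, with $\theta(d_n)\ge\mu$ for $n\ge N$. Consequently
\[
d_n\le d_0\,e^{-\mu(n-N)}\quad\text{for all } n\ge0 .
\]

Let $t>0$ and let $n$ be the integer part of $t$. By Lemma \ref{comp}, $u(x,t)$ lies between $\phi_{b_n}(x)$ and $\phi_{a_n}(x)$, and so does $\phi(x-x_0)$. Since $P(x-z)P(z)\le P(x)$ by \eqref{PP}, we conclude that
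\[
|u(x,t)-\phi(x-x_0)|\le 2d_n\max_{z\in[a,b]}P(x-z)\le\frac{2d_0\,e^{\mu(N+1)}}{P(|a|+|b|)}\,e^{-\mu t}P(x).
\]
This is the first inequality in \eqref{decay}. The second follows from $1+|x|\le2(1+x^2)$.
\end{proof}

\begin{rem}
We have not tried to optimize $\mu$. Assumption \eqref{trap}, which is also made in \cite{GL}, is what allows the iteration to start with no additive error. The longer arguments of \cite{Chen, AK} cover, for the equations treated there, more general front-like data and give convergence in the unweighted uniform norm.
\end{rem}

\appendix
\section{Proof of Theorem \ref{wp}}\label{app}

We use the standard semigroup method, as in \cite{Henry}, and give the details. We equip $H^s$ with the norm $\|w\|_s:=\|A^sw\|$. Two textbook facts are needed: $H^s$ is a Banach algebra, up to an equivalent norm, for $s>\frac12$, and $\|w\|_{1/2}^2=\|w\|^2+\frac1{2\pi}\iint\frac{|w(x)-w(y)|^2}{|x-y|^2}\ud x\ud y$.

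\begin{proof}[Proof of Theorem \ref{wp}]
Step 1. Fixed point and uniqueness. By \eqref{mono} and $G(0)=0$, the map $G:L^2\to L^2$ is Lipschitz with constant $2$. Also $\|e^{-At}\|\le1$. So for every $T$ the right side of \eqref{mild} is a contraction, with constant $\frac12$, on $C([0,T];L^2)$ with the norm $\sup_te^{-4t}\|v(t)\|$. Hence \eqref{mild} has a unique solution $v\in C([0,\infty);L^2)$, and it is the limit of the Picard iterates. Any global solution of \eqref{eq} satisfies \eqref{mild}, as one sees by integrating $\frac{\mathrm d}{\mathrm d\tau}\big[e^{-A(t-\tau)}v(\tau)\big]=e^{-A(t-\tau)}G(v(\tau))$. It remains to show that the fixed point satisfies (ii), (iii) and \eqref{veq}.

Step 2. We show that $G$ maps bounded subsets of $H^s$ to bounded subsets of $H^s$ for $s=0,\frac12,1,\frac32,\dots$, and that it is a smooth map of $H^s$ for $s\ge1$. The case $s=0$ is in Step 1. The addition formula for the sine gives
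\[
G(v)=v+\Big(\phi'-\frac1\pi\Big)\sin\pi v+x\phi'\,(\cos\pi v-1),
\]
and $\phi'$, $x\phi'$ belong to every $H^s$. For $s\ge1$, $G$ is therefore a power series with infinite radius of convergence in the algebra $H^s$, which proves both claims. For $s=\frac12$, the formula and \eqref{mono} give
\[
|G(v)(x)-G(v)(y)|\le2|v(x)-v(y)|+|\phi'(x)-\phi'(y)|+2|x\phi'(x)-y\phi'(y)|,
\]
so $\|G(v)\|_{1/2}\le c\,(1+\|v\|_{1/2})$ for an absolute constant $c$.

Step 3. Regularity. Since $\sqrt r\,e^{-rt}\le t^{-1/2}$ for $r\ge0$, Plancherel's theorem gives $\|e^{-At}w\|_{s+1/2}\le t^{-1/2}\|w\|_s$. For $t>t_0\ge0$, \eqref{mild} implies
\begin{equation}\label{restart}
v(t)=e^{-A(t-t_0)}v(t_0)+\int_{t_0}^te^{-A(t-\tau)}G(v(\tau))\ud\tau,
\end{equation}
and hence
\[
\|v(t)\|_{s+1/2}\le(t-t_0)^{-1/2}\|v(t_0)\|_s+2(t-t_0)^{1/2}\sup_{t_0\le\tau\le t}\|G(v(\tau))\|_s .
\]
By Step 2 and induction from $s=0$, each norm $\|v(t)\|_s$ is bounded on compact subsets of $(0,\infty)$. Continuity in $L^2$ and the inequality $\|w\|_s^2\le\|w\|\,\|w\|_{2s}$ then show that $v$, and with it $G(v)$, belongs to $C((0,\infty);H^s)$ for all $s$. We may therefore differentiate \eqref{restart} with $t_0>0$, and we obtain \eqref{veq} in every $H^s$. If $v$ is $C^k$ in time with values in every $H^s$, then so is $\pt_tv=-Av+G(v)$, by Step 2. This proves (ii).

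Finally, the same smoothing estimate gives $\|v(t)-e^{-At}v_0\|_{1/2}\le4\sqrt t\,\sup_{\tau\le t}\|v(\tau)\|$, which tends to $0$ as $t\to0$. If $v_0\in H^{\frac12}$, then $e^{-At}v_0\to v_0$ in $H^{\frac12}$, and (iii) follows.
\end{proof}

\end{document}
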